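\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restated}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\IS}{\mathsf{IS}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\textnormal{\textsc{IndSub}}}
\newcommand{\SInd}{\textnormal{\textsc{IndSub}}^{\pm}}
\newcommand{\Modp}{\mathsf{Mod}_p}
\newcommand{\W}{\mathsf{W[1]}}
\newcommand{\cphom}{\#\mathsf{cp}\text{-}\mathsf{Hom}}

\title{Counting Signed Induced Subgraphs Modulo a Prime:\\ A Dichotomy for All Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
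Given a graph with a sign $\pm1$ on each vertex, we consider the signed number of its induced $k$-vertex subgraphs that satisfy a property $\Phi$, modulo a prime $p$. We classify this problem for \emph{every} computable property and every prime $p\ge5$. It is fixed-parameter tractable if the graphs whose alternating enumerator is non-zero modulo $p$ have bounded vertex cover number, and it is $\Modp\W$-hard otherwise. The analogous statement holds for bipartite input graphs. It follows that a property is either easy for exact counting, or hard modulo all primes $p\geq 5$ with at most one exception. The bound on $p$ is sharp: modulo $2$ and modulo $3$, determinants give tractable properties that violate the criterion. Without signs, we prove hardness for all properties that can detect $p^e$ disjoint copies of some graph, for arbitrarily large $e$.
\end{abstract}

\section{Introduction}

A counting problem can become much easier when only a residue of the answer is required. The standard example is the number of perfect matchings, which is hard to compute although its parity is a determinant. For small patterns the same phenomenon depends on the prime: counting $k$-matchings is easy modulo $2$ and hard modulo odd primes~\cite{CDH}. We ask when it occurs for the problem $\#\Ind(\Phi)$ of Jerrum and Meeks~\cite{JM}. Here a graph property $\Phi$ is fixed, and the task is to count the $k$-vertex induced subgraphs of an input graph that satisfy $\Phi$. The parameter is $k$.

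Curticapean, Dell and Marx~\cite{CDM} showed that $\#\Ind(\Phi)$ is always fixed-parameter tractable or $\#\W$-hard, but their criterion is implicit. D\"orfler, Roth, Schmitt and Wellnitz~\cite{DRSW} approached concrete properties through the \emph{alternating enumerator}
\[
\hat\chi(\Phi,H)=\sum_{S\subseteq E(H)}(-1)^{|S|}\,\Phi(H[S]),
\]
where $H[S]$ is the graph $(V(H),S)$. Using Sylow subgroups, they proved hardness for monotone properties that are non-trivial on bipartite graphs, for exact counting as well as modulo primes. Hardness was later established for all non-trivial hereditary properties~\cite{FR} and edge-monotone properties~\cite{DMW24,DMW25}. Curticapean and Neuen~\cite{CN} obtained both results modulo primes too, and Curticapean and Liu~\cite{CL} treated properties defined by automorphism groups.

It was conjectured in~\cite{DRSW} that all non-trivial properties are hard. Curticapean, D\"oring and Neuen~\cite{CDN} refuted this with the property of being a scorpion. They conjectured instead that $\#\Ind(\Phi)$ is hard whenever the graphs $H$ with $\hat\chi(\Phi,H)\ne0$ have unbounded vertex cover number. All the explicit hardness criteria above, exact or modular, need a structural assumption on $\Phi$. We prove a modular dichotomy that needs none, for the version of the problem in which vertices carry signs.

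\paragraph{Results and techniques.}
Throughout, $\G$ is either the class of all graphs or the class of bipartite graphs, and input graphs come from $\G$. The problem $\#\SInd(\Phi)$ asks, given $G\in\G$, signs $\omega:V(G)\to\{\pm1\}$ and an integer $k$, to compute
\begin{equation}\label{eq:problem}
\sum_{X\subseteq V(G),\ |X|=k}\Phi(G[X])\prod_{x\in X}\omega(x).
\end{equation}
We write $\Modp\SInd(\Phi)$ for this problem modulo $p$, and $\Modp\Ind(\Phi)$ for its special case $\omega\equiv1$. For odd $p$, the signed problem is equivalent to counting the induced subgraphs that satisfy $\Phi$ and contain an even number of marked vertices.

Let $\supp_p(\Phi)$ be the class of all $H\in\G$ with $\hat\chi(\Phi,H)\not\equiv0\pmod p$, and let $\tau_p(\Phi)$ be the supremum of their vertex cover numbers. We use the same notation for composite moduli, and the subscript $0$ refers to the condition $\hat\chi(\Phi,H)\neq0$.

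\begin{theorem}\label{thm:main}
Let $p\ge5$ be a prime and let $\Phi$ be a computable graph property. If $\tau_p(\Phi)$ is finite, then $\Modp\SInd(\Phi)$ is fixed-parameter tractable. Otherwise it is $\Modp\W$-hard.
\end{theorem}

The two smallest primes behave differently.

\begin{theorem}\label{thm:small}
For $p\in\{2,3\}$ and for both choices of $\G$, there is a computable property $\Phi$ with $\tau_p(\Phi)=\infty$ such that $\Modp\SInd(\Phi)$ is solvable in polynomial time.
\end{theorem}

On bipartite graphs, this property is simply that the adjacency matrix is non-singular over~$\F_p$. Theorem~\ref{thm:main} also shows how rarely passing to a residue can help.

\begin{corollary}\label{cor:oneprime}
Let $\Phi$ be computable. If $\tau_0(\Phi)$ is finite, then $\#\SInd(\Phi)$ is fixed-parameter tractable. Otherwise $\#\SInd(\Phi)$ is $\#\W$-hard, and $\Modp\SInd(\Phi)$ is $\Modp\W$-hard for all primes $p\ge5$ with at most one exception.
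\end{corollary}

One exception is possible, as the property ``$p$ divides the number of edges'' shows. The hardness proof of Theorem~\ref{thm:main} uses the signs, and we do not know whether they can be removed in general. They can be removed in the following cases, where $+$ denotes disjoint union and $\IS_n$ is the edgeless graph on $n$ vertices.

\begin{theorem}\label{thm:plain}
Let $p\ge5$ be a prime and let $\Phi$ be computable. Then $\Modp\Ind(\Phi)$ is $\Modp\W$-hard if one of the following holds.
\begin{enumerate}
\item For every $N$, some graph in $\supp_p(\Phi)$ has $N$ isomorphic components that contain an edge.
\item For infinitely many $e$ there are $B,F\in\G$ with $\Phi(B+p^eF)\ne\Phi(B+\IS_{p^e|V(F)|})$.
\end{enumerate}
\end{theorem}

The standard reduction~\cite{DRSW} yields hardness once $\supp_p(\Phi)$ has unbounded treewidth. A large vertex cover number is a much weaker assumption, and the main work is to close this gap. To do so we also evaluate $\Phi$ on graphs in which some vertices are doubled. For $m:V(H)\to\{1,2\}$, let $H^m$ arise from $H$ by replacing each vertex $v$ with $m(v)$ non-adjacent copies, each with the neighbours of~$v$.

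\begin{theorem}\label{thm:structure}
For every prime $p\ge5$ and every $t$ there is a constant $c$ such that the following holds for all graph properties $\Phi$. If $\tau_p(\Phi)>c$, then there are $H\in\G$ of treewidth greater than $t$ and $m:V(H)\to\{1,2\}$ with
\[
\sum_{S\subseteq E(H)}(-1)^{|S|}\,\Phi(H[S]^m)\not\equiv0\pmod p .
\]
\end{theorem}

The proof starts from a graph of small treewidth and large vertex cover number in $\supp_p(\Phi)$. Such a graph contains many identical small pieces, or many connected pieces with many removable vertices, or a long path of vertices of degree two.

Identical pieces are treated in Section~\ref{sec:sym}. We let $\Z_q^2$ act on them, for a power $q$ of $p$, and count orbits as in~\cite{RV,DRSW}. The outcome is a graph with a toroidal grid minor; Cayley graphs of $p$-groups serve a similar purpose in~\cite{PRSSV}. This is the only step that needs $\Phi$ to be $\{0,1\}$-valued, and the only one that excludes $p=3$. The other two cases are treated in Section~\ref{sec:merge} by an identity for merging two vertices. That merging can raise the treewidth is familiar from~\cite{CDM}; here we have to rule out cancellations modulo~$p$. Section~\ref{sec:red} contains the reduction, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:plain}. The appendix proves Corollary~\ref{cor:oneprime} and extends the dichotomy to all moduli coprime to~$6$.

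\section{Preliminaries}

Let $g$ be an integer-valued function on the subsets of a finite set. Its \emph{coefficient} at $S$ is $\sum_{R\subseteq S}(-1)^{|R|}g(S\setminus R)$. These are the coefficients of the multilinear polynomial representing $g$, so $g(T)$ is the sum of the coefficients at the subsets of $T$. Up to sign, $\hat\chi(\Phi,H)$ is the coefficient at $E(H)$ of $S\mapsto\Phi(H[S])$; see~\cite{CN} for this point of view.

\subsection{Graph theory}
Graphs are finite and simple. A \emph{graph property} is an isomorphism-invariant function from graphs to $\{0,1\}$. We write $G[X]$ for the subgraph induced by a vertex set $X$, and $G[S]$ for the spanning subgraph with edge set $S$. An \emph{$H$-coloured} graph $G$ comes with a homomorphism to $H$, whose fibres $V_v$, $v\in V(H)$, are the colour classes. The number of homomorphisms from $H$ to $G$ that map each $v$ into $V_v$ is $\cphom(H\to G)$.

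Treewidth does not increase under taking minors. The clique $K_{t+2}$ has treewidth $t+1$, the $q\times q$ grid has treewidth $q$ for $q\geq2$, and graphs of treewidth at most $t$ are $(t+1)$-colourable. Every graph of sufficiently large treewidth has the $\ell\times\ell$ grid as a minor~\cite{RS}. We also use the sunflower lemma~\cite{ER}: every sufficiently long list of sets of size at most $d$ has a long sublist whose pairwise intersections are all equal.

\subsection{Parameterized counting complexity}
A problem is \emph{fixed-parameter tractable} if it is solvable in time $f(k)\cdot n^{O(1)}$ for a computable~$f$. It is \emph{$\#\W$-hard} if counting $\ell$-cliques reduces to it by a parameterized Turing reduction, and \emph{$\Modp\W$-hard} if counting $\ell$-cliques modulo $p$ does. A $\Modp\W$-hard problem is not fixed-parameter tractable unless the randomized Exponential Time Hypothesis fails; see~\cite{DRSW,CDH}.

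\section{Alternating enumerators and symmetric witnesses}\label{sec:sym}

In this section and the next, we fix $\Phi$, a prime $p\ge5$ and an integer $t\ge1$. Let $q$ be the least power of $p$ that exceeds $t$.

A \emph{configuration} is a triple $(G,m,D)$ with $G\in\G$, \emph{multiplicities} $m:V(G)\to\{1,2\}$ and $D\subseteq E(G)$. Edges in $D$ are \emph{active} and the other edges are \emph{passive}. The \emph{active graph} is $G[D]$ and the \emph{passive graph} is $G-D$. The \emph{value} of the configuration is
\[
\val(G,m,D)=\sum_{R\subseteq D}(-1)^{|R|}\,\Phi\big((G-R)^m\big).
\]
A \emph{witness} is a configuration whose value is non-zero modulo $p$. It is \emph{wide} if its active graph has treewidth greater than $t$. Each $H\in\supp_p(\Phi)$ gives a witness $(H,1,E(H))$.

If $\G$ is the class of bipartite graphs, a configuration also includes a proper $2$-colouring, whose colours we call \emph{sides}. Otherwise all vertices are on the same side. Two vertices are \emph{similar} if they have the same multiplicity, the same side and the same passive neighbours. A permutation that maps each vertex to a similar one is an automorphism of the passive graph. Whenever we add an edge, its ends will be similar to the ends of an active edge. Hence the new edge is not already passive, and the graph stays in $\G$.

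\begin{lemma}\label{lem:basic}
Let $(G,m,D)$ be a witness.
\begin{enumerate}
\item[(a)] There is a witness $(G[S],m,S)$ with $D\subseteq S\subseteq E(G)$.
\item[(b)] For every $D'\subseteq D$ there is a witness $(G-R,m,D')$ with $R\subseteq D\setminus D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over the integers we have
\[
\val(G,m,D)=\sum_{D\subseteq S\subseteq E(G)}\val(G[S],m,S)=\sum_{R\subseteq D\setminus D'}(-1)^{|R|}\val(G-R,m,D').
\]
The first equality follows by expanding $S\mapsto\Phi(G[S]^m)$ into its coefficients, and the second by grouping terms. In each sum, some summand is non-zero modulo $p$.
\end{proof}

By part~(a), Theorem~\ref{thm:structure} follows once we find a wide witness. The next lemma is the orbit count of~\cite{RV,DRSW}.

\begin{lemma}\label{lem:orbits}
Let a $p$-group act on $G$ by automorphisms that preserve $m$ and $D$, and let $\mathcal O$ be the set of its orbits on $D$. For $F\subseteq\mathcal O$, let $\psi(F)=\Phi(G_F^m)$, where $G_F$ consists of the passive graph and the edges in the orbits in $F$. Then $\val(G,m,D)$ is congruent modulo $p$ to the coefficient of $\psi$ at $\mathcal O$.
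\end{lemma}
\begin{proof}
The group permutes the sets $R\subseteq D$ and preserves their summands, so only invariant sets contribute modulo $p$. These are the unions of orbits. Orbits have odd size, so $|R|$ has the parity of the number of orbits in $R$.
\end{proof}

We use the range of $\Phi$ through the following observation.

\begin{lemma}\label{lem:four}
Let $g$ be a $\{0,1\}$-valued function on the subsets of $\{1,2,3,4\}$ with $g(\{i\})\ne g(\emptyset)$ for all $i$. Then the coefficient of $g$ at some set of size at least three is non-zero modulo~$p$.
\end{lemma}
\begin{proof}
Suppose not. Replacing $g$ by $1-g$ if necessary, let $g(\emptyset)=0$. The coefficient at a singleton is $1$, and at a pair $P$ it is $g(P)-2$. So for a triple $T$ we get $g(T)\equiv\sum_{P\subset T}g(P)-3$, summing over its three pairs. None of $-1,-2,-3$ is congruent to $0$ or $1$, as $p\ge5$. Hence $g(P)=1$ for all pairs, and then $g(\{1,2,3,4\})\equiv4-6=-2$, a contradiction.
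\end{proof}

Call two components of an active graph \emph{similar} if some isomorphism between them maps every vertex to a similar vertex.

\begin{lemma}\label{lem:sym}
Suppose that the active graph of a witness has $q^2$ pairwise similar components, each containing an edge. Then there is a wide witness with the same vertices and multiplicities.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(b) we may assume that all active edges lie in these components. This step does not change the passive neighbours of their vertices. Let $G_0$ be the passive graph and let $\Gamma=\Z_q^2$. We identify the vertices of the components with $V(C)\times\Gamma$ for a connected graph $C$, so that $(u,\alpha)$ and $(u,\beta)$ are always similar and the active edges are $(u,\alpha)(v,\alpha)$ for $uv\in E(C)$ and $\alpha\in\Gamma$.

For $uv\in E(C)$ and $\gamma\in\Gamma$, define the \emph{bundle}
\[
\langle u,v,\gamma\rangle=\{(u,\alpha)(v,\alpha+\gamma)\mid\alpha\in\Gamma\}=\langle v,u,-\gamma\rangle .
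\]
Its \emph{ends} are $u$ and $v$, and it is \emph{straight} if $\gamma=0$. For a set $F$ of bundles, let $\psi(F)=\Phi(G_F^m)$, where $G_F$ is $G_0$ together with the edges of these bundles. Call $F$ \emph{essential} if the coefficient of $\psi$ at $F$ is non-zero modulo $p$. Bundles are orbits under translation by $\Gamma$. By Lemma~\ref{lem:orbits}, $F$ is therefore essential if and only if adding its edges to $G_0$ as active edges gives a witness. In particular, the set of all straight bundles is essential.

\emph{Shifting} a set $J\subseteq V(C)$ by $\gamma$ means applying the permutation that maps $(v,\alpha)$ to $(v,\alpha+\gamma)$ for $v\in J$ and fixes all other vertices. It preserves $G_0$ and hence $\psi$. It fixes the bundles with both ends or no end in $J$, and for $u\notin J$ and $v\in J$ it maps $\langle u,v,\beta\rangle$ to $\langle u,v,\beta+\gamma\rangle$.

Fix $a\in V(C)$. Call $K\subseteq V(C)\setminus\{a\}$ \emph{pendant} if there is an essential set $F$ such that
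\begin{itemize}
\item every bundle of $F$ with an end in $K$ is straight, and
\item $F$ has a bundle with exactly one end in $K$, and the other end of every such bundle is $a$.
\end{itemize}
The set $V(C)\setminus\{a\}$ is pendant. Choose an inclusion-minimal pendant set $K$ and a corresponding~$F$. As $F$ is essential, the restriction of $\psi$ to subsets of $F$ depends on the bundles between $a$ and $K$. So there are a set $E\subseteq F$ of such bundles and a set $F_0\subseteq F$ without such bundles that satisfy $\psi(F_0\cup E)\ne\psi(F_0)$.

Consider the elements
\[
\gamma_1=(0,0),\qquad\gamma_2=(1,0),\qquad\gamma_3=(0,1),\qquad\gamma_4=(2,2)
\]
of $\Gamma$. Up to sign, their six differences are $(1,0)$, $(0,1)$, $(2,2)$, $(1,-1)$, $(1,2)$ and $(2,1)$. Any two of these have a determinant of absolute value $1$, $2$, $3$ or $4$, and thus form a basis of $\Gamma$.

Let $E_i$ be the image of $E$ under shifting $K$ by $\gamma_i$. This shift fixes $F_0$, so $\psi(F_0\cup E_i)\ne\psi(F_0)$. Apply Lemma~\ref{lem:four} to $g(I)=\psi(F_0\cup\bigcup_{i\in I}E_i)$. The coefficient of $g$ at $I$ is the sum of the coefficients of $\psi$ at those subsets of $F_0\cup E_1\cup\dots\cup E_4$ that meet exactly the sets $E_i$ with $i\in I$. Hence some essential set $F'\subseteq F_0\cup E_1\cup\dots\cup E_4$ meets at least three of the $E_i$.

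The bundles of $F'$ with both ends in $K$ are straight and define a graph on $K$. For a component $J$ of this graph, let $I(J)$ be the set of those $i$ for which $F'\cap E_i$ has a bundle from $a$ to $J$. Together, the sets $I(J)$ cover at least three indices. If $I(J)=\{i\}$, then $J\ne K$, and shifting $J$ by $-\gamma_i$ turns $F'$ into an essential set which shows that $J$ is pendant. This contradicts the choice of $K$. So every non-empty $I(J)$ has at least two elements.

Now consider the active graph of the witness given by $F'$. Each set $J\times\{\beta\}$ is connected in it, and is adjacent to $(a,\beta-\gamma_i)$ for all $i\in I(J)$. For every $J$ with $I(J)\neq\emptyset$, choose $i\in I(J)$ and contract $J\times\{\beta\}$ into $(a,\beta-\gamma_i)$, for all $\beta$. This joins $(a,\alpha)$ to $(a,\alpha+\gamma_i-\gamma_j)$ for all $\alpha\in\Gamma$ and $j\in I(J)\setminus\{i\}$. Since three indices are covered, at least two different pairs $\{i,j\}$ occur. Their differences form a basis of $\Gamma$, so the resulting minor contains the $q\times q$ grid. The witness is wide.
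\end{proof}

\section{From large vertex covers to large treewidth}\label{sec:merge}

We keep the notation of Section~\ref{sec:sym} and put $h=t+2$, $d=2t+2$ and $\kappa=2^{d+1}$.

\paragraph{Merging two vertices.}
In a configuration, let $u$ and $v$ be distinct, non-adjacent, similar vertices of multiplicity one. Let $U$ be the union of their active neighbourhoods. For $A,B\subseteq U$, let $\delta(A,B)$ be the value obtained when the active neighbourhoods of $u$ and $v$ are replaced by $A$ and $B$. Let $\delta^*$ be the value obtained by \emph{merging} $u$ and $v$. This means replacing them with one vertex of multiplicity two that has their passive neighbours and has active neighbourhood $U$. Neither operation destroys the similarity of two other vertices.

\begin{lemma}\label{lem:merge}
We have $\delta(A,B)=\delta(B,A)$ and $\delta^*=\sum_{A\cup B=U}\delta(A,B)$.
\end{lemma}
\begin{proof}
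The first statement follows by exchanging $u$ and $v$. For $X,Y\subseteq U$, let $g(X,Y)$ be the value obtained when the active edges at $u$ and $v$ are replaced by passive edges from $u$ to $X$ and from $v$ to $Y$. The numbers $\delta(A,B)$ are the coefficients of $g$, so $g(X,Y)=\sum_{A\subseteq X,\,B\subseteq Y}\delta(A,B)$. A vertex of multiplicity two stands for two twins, and therefore
\[
\delta^*=\sum_{X\subseteq U}(-1)^{|U\setminus X|}g(X,X)=\sum_{A,B\subseteq U}\delta(A,B)\sum_{A\cup B\subseteq X\subseteq U}(-1)^{|U\setminus X|}.
\]
The inner sum is $1$ if $A\cup B=U$ and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:clique}
Suppose that a witness has disjoint sets $X_1,\dots,X_h$ that are connected in the active graph, and distinct vertices $u_{ij}$ outside these sets, for $i\ne j$. Suppose that the $u_{ij}$ are pairwise similar and have multiplicity one, and that the active neighbourhood of $u_{ij}$ is a non-empty subset of $X_i$. Then there is a wide witness.
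\end{lemma}
\begin{proof}
We treat the pairs $i<j$ one after the other. Let $N$ and $N'$ be the active neighbourhoods of $u_{ij}$ and $u_{ji}$, and apply Lemma~\ref{lem:merge} to these two vertices. If $A\cup B=N\cup N'$ and neither $A$ nor $B$ meets both $N$ and $N'$, then $\{A,B\}=\{N,N'\}$. These two terms contribute $2\delta(N,N')\not\equiv0$. Hence $\delta^*\not\equiv0$, or $\delta(A,B)\not\equiv0$ for a pair in which one set meets both $N$ and $N'$. Either way we get a witness in which $u_{ij}$, $u_{ji}$ or the merged vertex has active neighbours in both $X_i$ and $X_j$. The hypotheses on the remaining pairs are unaffected. At the end, the active graph has $K_h$ as a minor.
\end{proof}

\paragraph{Long paths.}
A path in the active graph is \emph{bare} if its inner vertices have active degree two.

\begin{lemma}\label{lem:path}
There is a number $\ell_0$, depending only on $p$ and $t$, with the following property. If a witness has a bare path with $\ell_0$ edges whose vertices have multiplicity one and lie in at most $\kappa$ similarity classes, then there is a wide witness.
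\end{lemma}
\begin{proof}
Divide the path into \emph{windows} of $9\kappa+2$ edges each, where consecutive windows share an end. We first modify a single window.

\begin{claim}\label{clm:window}
A window with ends $x$ and $y$ can be replaced by a graph $Q$ of active edges on the same vertices, possibly after merging two inner vertices, so that the result is a witness and one of the following holds.
\begin{enumerate}
\item[(i)] The ends $x,y$ lie in one component $Q_0$ of $Q$, and $Q_0-r$ is connected for some vertex $r\in V(Q_0)\setminus\{x,y\}$ of multiplicity one.
\item[(ii)] Some component of $Q$ has an edge and contains neither $x$ nor $y$.
\item[(iii)] The ends $x,y$ lie in different components of $Q$, and $y$ is not isolated in $Q$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the claim.}
Among the $3\kappa+1$ vertices at distance $1,4,\dots,9\kappa+1$ from $x$ along the window, four are similar. Call them \emph{joints}. Between them lie three segments, each with at least two vertices. An \emph{arrangement} is a path obtained by permuting the segments and choosing their directions. Joints are interchangeable, so the value $\val(\pi)$ of the corresponding configuration depends only on the signed permutation $\pi$ of the segments.

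Take an arrangement $\pi$ and two joints $u,v$, in this order. Let $u^-,u^+,v^-,v^+$ be their neighbours in path order, and apply Lemma~\ref{lem:merge}. The pair $\{u^-,u^+\},\{v^-,v^+\}$ gives $\pi$. The pair $\{u^-,v^-\},\{u^+,v^+\}$ gives the arrangement $\pi'$ in which the part between $u$ and $v$ is reversed. Call all other pairs $A,B$ with $A\cup B=\{u^-,u^+,v^-,v^+\}$ \emph{irregular}. Then
\[
\delta^*=2\val(\pi)+2\val(\pi')+\sum_{(A,B)\text{ irregular}}\delta(A,B).
\]
Suppose that $\delta^*$ and all irregular terms vanish modulo $p$, for all choices of $\pi$, $u$ and $v$. Then every reversal negates the value modulo $p$. Writing a bar for a reversed segment, the reversals
\[
123\to\bar3\bar2\bar1\to23\bar1\to21\bar3\to\bar1\bar2\bar3\to1\bar2\bar3\to12\bar3\to123
\]
return to the start after seven steps. So $\val(123)\equiv-\val(123)$, which is impossible for a witness.

Hence some merged or irregular configuration is a witness. In the merged case (i) holds with $r=u^+$, because the part between $u$ and $v$ becomes a cycle through the merged vertex. In the irregular case $y$ is not isolated. Assume that (i), (ii) and (iii) all fail. Then one component $Q_0$ contains $x$, $y$ and all edges, and every spanning tree of $Q_0$ has only $x$ and $y$ as leaves. Thus $Q_0$ is a path from $x$ to $y$. This forces $A,B$ to partition the four neighbours into two pairs. The only irregular partition of this kind is $\{u^-,v^+\},\{u^+,v^-\}$, and it creates a cycle. This contradiction proves the claim.

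\medskip
Apply the claim to all windows in turn, and let $\rho=\kappa h^2$.

Suppose first that $\rho$ consecutive windows satisfy (i). Then $h^2$ of their vertices $r$ are similar. Split these into $h$ consecutive groups of size $h$, and select the first $h-1$ vertices of each group. For the $i$-th group, take the union of the components $Q_0$ from the window of the first selected vertex to the window of the last, and remove the selected vertices. The resulting set $X_i$ is connected and contains the active neighbours of the selected vertices of that group. Different sets $X_i$ are separated by a whole window, so they are disjoint. Lemma~\ref{lem:clique} applies.

Otherwise, every block of $2\rho$ consecutive windows contains two windows that satisfy (ii) or~(iii). The block then contains a component of the active graph that has an edge and avoids the ends of the block. Indeed, this is immediate from (ii), and if both windows satisfy (iii) we take the component of the right end of the first. These components have bounded size, and their vertices lie in at most $2\kappa$ similarity classes. If $\ell_0$ is large enough, $q^2$ of them are similar, and Lemma~\ref{lem:sym} applies.
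\end{proof}

\paragraph{Finding the pieces.}
We need two graph-theoretic facts. They are versions of standard arguments about protrusions~\cite{Meta} and about spanning trees with many leaves~\cite{KW}.

\begin{lemma}\label{lem:pieces}
For every $N$ there is $N'$ such that the following holds for all $L\geq1$. Let $H$ have treewidth at most $t$ and contain $N'$ disjoint connected sets of size $L$. Then there are a set $Z$ with $|Z|\le d$ and disjoint connected sets $P_1,\dots,P_N$ in $H-Z$, each of size at least $L$, such that at most $d$ vertices of each $P_i$ have a neighbour outside $P_i\cup Z$.
\end{lemma}
\begin{proof}
We pass to subfamilies several times; each has a size that tends to infinity with $N'$. Fix a rooted tree decomposition with bags $B_x$ of size at most $t+1$. Let $Y_x$ be the set of vertices that occur only in bags at or below $x$. Every neighbour of $Y_x$ outside $Y_x$ lies in $B_x$. For each given set $C_i$, let $x_i$ be the topmost node whose bag meets $C_i$, so that $C_i\subseteq Y_{x_i}$. A node equals $x_i$ for at most $t+1$ indices. We may therefore assume that the $x_i$ are distinct and form an antichain or a chain.

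For an antichain, put $U_i=Y_{x_i}$ and $S_i=B_{x_i}$. For a chain $x_1,x_2,\dots$, listed from the top, the indices $j$ with $C_i\cap B_{x_j}\ne\emptyset$ form an interval starting at $i$. Each $j$ lies in at most $t+1$ intervals, so we may pass to pairwise disjoint intervals. After renumbering, $C_i$ misses $B_{x_{i+1}}$ and hence $Y_{x_{i+1}}$. Put $U_i=Y_{x_i}\setminus Y_{x_{i+1}}$ and $S_i=B_{x_i}\cup B_{x_{i+1}}$, and drop the last index.

In both cases the $U_i$ are disjoint, $C_i\subseteq U_i$, $|S_i|\le d$, and all neighbours of $U_i\setminus S_i$ lie in $U_i\cup S_i$. By the sunflower lemma we may assume that $S_i\cap S_j=Z$ for all $i\ne j$. Discard the at most $d$ indices for which $U_i$ meets $Z$. Each $S_i$ meets at most $d$ sets $U_j$, so a subfamily of proportion at least $1/(2d+1)$ has $S_i\cap U_j=\emptyset$ for $i\ne j$. Now the sets $(U_i\cup S_i)\setminus Z$ are disjoint. Let $P_i$ be the component containing $C_i$ of the subgraph induced by the $i$-th of them. Only vertices in $S_i$ can have a neighbour outside $P_i\cup Z$.
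\end{proof}

\begin{lemma}\label{lem:leaves}
For all $\lambda\geq 3$ and $\ell$ there is $L$ such that every connected graph with at least $L$ vertices, at most $d$ of which are marked, has a spanning tree with at least $\lambda$ leaves or a path with $\ell$ edges whose vertices are unmarked and have degree at most two.
\end{lemma}
\begin{proof}
Suppose that there is no such spanning tree. Every forest in the graph extends to a spanning tree, so all degrees are less than $\lambda$. There are also fewer than $\lambda^3$ vertices of degree at least three. Otherwise $\lambda$ of them would have pairwise distance at least three, and their disjoint stars would extend to a spanning tree with more than $\lambda$ leaves. Deleting these vertices and the marked ones leaves at most $\lambda(\lambda^3+d)+1$ components, each a path or a cycle. One of them is long if $L$ is large.
\end{proof}

\begin{restated}[Theorem~\ref{thm:structure} restated]
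There is a constant $c$, depending only on $p$ and $t$, such that $\tau_p(\Phi)>c$ implies the existence of a wide witness.
\end{restated}
\begin{proof}
Let $L$ be given by Lemma~\ref{lem:leaves} for $\lambda=d+(t+1)\kappa h$ and $\ell=\ell_0$. Let $N'$ be given by Lemma~\ref{lem:pieces} for $N=\kappa h$. Take $H\in\supp_p(\Phi)$ with vertex cover number greater than $c$. We may assume that $H$ has treewidth at most $t$.

For any $Z\subseteq V(H)$, Lemma~\ref{lem:basic}(b) gives a witness in which all multiplicities are one, the active edges are those of $H-Z$, and every passive edge has an end in $Z$. The vertices outside $Z$ then lie in at most $2^{|Z|+1}$ similarity classes. We choose $Z$ according to two cases.

Suppose that $H$ has no $N'$ disjoint connected sets of size $L$. Let $Z$ be the union of a maximal family of such sets. Then $|Z|<N'L$, and all components of $H-Z$ have fewer than $L$ vertices. At least $(c-N'L)/L$ of them contain an edge, and they have a bounded number of types up to similarity. For large $c$, Lemma~\ref{lem:sym} applies.

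Otherwise take $Z$ and $P_1,\dots,P_N$ from Lemma~\ref{lem:pieces}. There are at most $\kappa$ similarity classes outside~$Z$. In each $P_i$, mark the vertices with a neighbour outside $P_i\cup Z$ and apply Lemma~\ref{lem:leaves}. If we obtain a path for some $i$, then it is bare and Lemma~\ref{lem:path} applies. If not, every $H[P_i]$ has a spanning tree with at least $(t+1)\kappa h$ unmarked leaves. Since $H$ is $(t+1)$-colourable, we can choose $h-1$ of these leaves that are similar and pairwise non-adjacent. For $h$ of the sets $P_i$, the chosen leaves belong to the same similarity class. For each such $i$, let $X_i$ be $P_i$ without its chosen leaves. It is connected and contains all their active neighbours, so Lemma~\ref{lem:clique} applies.
\end{proof}

\section{The main reduction: From homomorphisms to signed induced subgraphs}\label{sec:red}

For $m\equiv1$, the following lemma is the reduction of~\cite{DRSW}. The signs allow us to deal with doubled vertices.

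\begin{lemma}\label{lem:red}
Let $p$ be an odd prime, let $(H,m,E(H))$ be a witness, and let $k=\sum_vm(v)$. For an $H$-coloured graph $G$, the number $\cphom(H\to G)$ can be computed modulo $p$ in time $f(k)\cdot|V(G)|^{O(1)}$ with oracle access to $\Modp\SInd(\Phi)$. All queries have parameter $k$ and are $H$-colourable. If $m\equiv1$, then all their signs are $+1$.
\end{lemma}
\begin{proof}
We proceed in three steps, each of which is available for all $H$-coloured graphs.

First we compute the sum $N(G)$ of $\Phi(G[X])$ over all $X$ with $|X\cap V_v|=m(v)$ for every $v$. For $z\in\{0,1,-1\}^{V(H)}$, delete the classes with $z_v=0$ and give the vertices of every other class the sign $z_v$. The oracle then evaluates the polynomial
\[
P(z)=\sum_{|X|=k}\Phi(G[X])\prod_vz_v^{|X\cap V_v|}.
\]
For a polynomial $g$ in one variable, $\frac12(g(1)-g(-1))$ is the sum of its coefficients of odd degree, and $\frac12(g(1)+g(-1))-g(0)$ is the sum of those of positive even degree. Apply the first operation to $z_v$ if $m(v)=1$ and the second if $m(v)=2$. All surviving sets satisfy $|X\cap V_v|\ge m(v)$ for every $v$. As $|X|=k$, equality holds throughout, and we obtain $N(G)$. If $m\equiv1$, the operation $g(1)-g(0)$ suffices.

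Next, for $x\in\prod_vV_v$, let $E_x$ be the set of edges $uv$ of $H$ with $x_ux_v\in E(G)$. We compute
\[
T(G)=\sum_x\Phi(H[E_x]^m).
\]
Let $m(v)=2$, and replace each vertex in $V_v$ by two non-adjacent twins. In the new graph, each pair of distinct vertices of $V_v$ is represented four times, and each vertex of $V_v$ contributes one pair of twins. Subtracting four times the original count leaves only the pairs of twins. Doing this for all $v$ with $m(v)=2$ expresses $T(G)$ as a linear combination of at most $2^k$ values of $N$, on graphs with at most $2|V(G)|$ vertices.

Finally, for $R\subseteq E(H)$, let $G_R$ arise from $G$ by deleting all edges between $V_u$ and $V_v$ for $uv\in R$. Then
\[
\sum_{R\subseteq E(H)}(-1)^{|R|}\,T(G_R)=\sum_x\sum_{R\subseteq E(H)}(-1)^{|R|}\,\Phi(H[E_x\setminus R]^m).
\]
The inner sum vanishes unless $E_x=E(H)$, in which case it is $\val(H,m,E(H))$. So the total is this value times $\cphom(H\to G)$, and the value is invertible modulo $p$.
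\end{proof}

The second reduction is standard; see, for example,~\cite{CM}.

\begin{lemma}\label{lem:grid}
Let $H$ have the $\ell\times\ell$ grid as a minor. From a graph $G$ we can construct, in time $f(|V(H)|)\cdot|V(G)|^{O(1)}$, an $H$-coloured graph $G'$ such that $\cphom(H\to G')$ is the number of $\ell$-cliques of $G$.
\end{lemma}
\begin{proof}
Order $V(G)$, and let $X_{ij}$ be the branch sets of the minor. The class of a vertex in $X_{ij}$ consists of the pairs $(a,b)$ of vertices of $G$ with $a=b$ if $i=j$, with $ab\in E(G)$ and $a<b$ if $i<j$, and with $ab\in E(G)$ and $a>b$ if $i>j$. All other classes are singletons. For an edge of $H$ inside a branch set, join equal pairs. For an edge between $X_{ij}$ and $X_{i,j+1}$, join pairs with equal first entries, and for an edge between $X_{ij}$ and $X_{i+1,j}$, join pairs with equal second entries. For every other edge of $H$, join the two classes completely. The homomorphisms counted assign $(a_i,a_j)$ to all of $X_{ij}$, for a clique $a_1<\dots<a_\ell$, and each clique occurs once.
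\end{proof}

\section{Arbitrary properties modulo a prime}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_p(\Phi)\le c$. Expanding $\Phi(G[X])$ into coefficients shows that~\eqref{eq:problem} equals the sum, over the isomorphism types of $k$-vertex graphs $H\in\G$, of $(-1)^{|E(H)|}\hat\chi(\Phi,H)$ times the signed number of subgraphs of $G$ isomorphic to $H$. Modulo $p$, only graphs with a vertex cover $C$ of size at most $c$ contribute. Their copies are counted in the usual way~\cite{CM}. Enumerate the embeddings of $H[C]$. For each of them, process the other vertices of $G$ one at a time, and store for every subset of the independent set $V(H)\setminus C$ the signed number of ways to embed it so far. This gives the signed number of embeddings of $H$ as an integer, which we divide by $|\mathsf{Aut}(H)|$. The running time is $f(k)\cdot n^{c+O(1)}$.

Now let $\tau_p(\Phi)=\infty$. By Theorem~\ref{thm:structure} there are witnesses $(H,m,E(H))$ with $H\in\G$ of arbitrarily large treewidth. Given a graph and an integer $\ell$, we search for such a witness in which $H$ has the $\ell\times\ell$ grid as a minor. The search terminates, and it depends only on $\ell$ and the computable property $\Phi$. Lemmas~\ref{lem:grid} and~\ref{lem:red} then count the $\ell$-cliques modulo $p$. All queries are $H$-colourable, so they lie in $\G$.
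\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
It suffices to find witnesses with $m\equiv1$ whose active graphs have arbitrarily many similar components with an edge. Lemmas~\ref{lem:sym} and~\ref{lem:basic}(a) then give graphs of unbounded treewidth in $\supp_p(\Phi)$, and the reduction above uses no negative signs.

Under the first hypothesis the witnesses are given; we choose the sides consistently on isomorphic components. Under the second, the Boolean function $S\mapsto\Phi(B+p^eF[S])$ on the subsets of $E(F)$ is not constant. So its coefficient at some non-empty $S$ is non-zero modulo $p$. Apply Lemma~\ref{lem:orbits} to the cyclic group that permutes the $p^e$ copies. It shows that $B+p^eF[S]$ is a witness when the edges of $B$ are passive and all others are active. The copies of any component of $F[S]$ are similar.
\end{proof}

Our examples for the small primes combine two ideas from~\cite{CDN}. One is that sums of principal minors are easy to compute, which was noted there for an invariant that is not $\{0,1\}$-valued. The other is that a scorpion has a few uniquely identifiable vertices. For $p=2$, the first example is the well-known parity of perfect matchings.

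\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\G$ be the class of bipartite graphs, and let $\Phi(H)=1$ if the adjacency matrix $A_H$ is non-singular over $\F_p$. If the sides of $H$ differ in size, then $\det A_H=0$. If both have size $\ell$ and $M$ is the biadjacency matrix, then $\det A_H=(-1)^\ell(\det M)^2$. In $\F_2$ and $\F_3$, every non-zero element has square $1$. Hence $\Phi(H)\equiv(-1)^\ell\det A_H$ for bipartite graphs with $2\ell$ vertices, and $\Phi$ vanishes on those of odd order. For $k=2\ell$, the sum~\eqref{eq:problem} is thus congruent to $(-1)^\ell$ times the sum of the principal $k\times k$ minors of $\operatorname{diag}(\omega)A_G$. Up to sign, this is a coefficient of the characteristic polynomial. A perfect matching satisfies $\Phi$ and none of its proper spanning subgraphs does, so $\tau_p(\Phi)=\infty$.

Now let $\G$ be the class of all graphs. Let $\Psi(H)=1$ if $H$ consists of four vertices $a,b,s,z$ and $2\ell\ge2$ further vertices, the \emph{legs}, such that
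\begin{itemize}
\item $b$ is adjacent to all other vertices except $s$, and $N(s)=\{a\}$ and $N(a)=\{b,s,z\}$;
\item $z$ is adjacent to exactly $\ell$ legs, and the biadjacency matrix between these and the other legs is non-singular over $\F_p$.
\end{itemize}
The vertex $b$ is the only one of degree $2\ell+2$, and it determines $s$, $a$ and $z$. We can therefore sum over all choices of these four vertices in $G$ that induce the required edges. For each choice, the possible legs are the remaining neighbours of $b$ that are adjacent to neither $a$ nor $s$. Split them according to adjacency to $z$, keep only the edges between the two parts, and apply the bipartite algorithm with parameter $2\ell$.

Finally, take a graph satisfying $\Psi$ whose legs induce a perfect matching between the two halves. With exactly these matching edges active, its value is $1$. The identity proving Lemma~\ref{lem:basic}(a) holds over the integers, so it gives $\tau_p(\Psi)\ge\ell$ for every $\ell$.
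\end{proof}

\paragraph{Conclusion.}
For primes $p\ge5$, the vertex cover number of the support decides the complexity of signed induced subgraph counting for every property, on general and on bipartite inputs. Two questions remain open. The first is whether Theorem~\ref{thm:main} holds without signs. They are used only in the first step of Lemma~\ref{lem:red}, to separate different choices of the multiplicities $m$ that might otherwise cancel. The second is the classification modulo $2$ and $3$, which must account for the determinants of Theorem~\ref{thm:small}.

\appendix
\section{Extension to exact counting and composite moduli}

We use a consequence of a theorem of Gopalan, Lovett and Shpilka~\cite{GLS}: for distinct primes $p,p'$ and every $c$, a Boolean function that has degree at most $c$ over both $\F_p$ and $\F_{p'}$ depends on a number of variables bounded in terms of $p$, $p'$ and $c$.

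\begin{proof}[Proof of Corollary~\ref{cor:oneprime}]
If $\tau_0(\Phi)$ is finite, the algorithm of Theorem~\ref{thm:main} works over the integers. Let $\tau_0(\Phi)=\infty$, and suppose that $\tau_p(\Phi),\tau_{p'}(\Phi)\le c$ for distinct primes $p,p'$. Take $H\in\supp_0(\Phi)$ with a matching $M$, which can be chosen arbitrarily large. By the identity proving Lemma~\ref{lem:basic}(b), there is $T\subseteq E(H)\setminus M$ such that $g(S)=\Phi(H[T\cup S])$, for $S\subseteq M$, has a non-zero coefficient at $M$. In particular, $g$ depends on all $|M|$ variables. By the identity proving Lemma~\ref{lem:basic}(a), a coefficient of $g$ at $S$ can be non-zero modulo $p$ only if some graph in $\supp_p(\Phi)$ contains the matching~$S$. So $g$ has degree at most $c$ over $\F_p$, and likewise over $\F_{p'}$. For large $M$ this is a contradiction.

Thus $\tau_p(\Phi)$ is finite for at most one prime, and Theorem~\ref{thm:main} gives the modular statement. The witnesses for any other prime $p\ge5$ have non-zero integer values. The identities in Lemma~\ref{lem:red} hold over the rationals, so the same reduction counts cliques exactly.
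\end{proof}

\begin{corollary}
Let $r>1$ be coprime to $6$ and let $\Phi$ be computable. If $\tau_r(\Phi)$ is finite, then computing~\eqref{eq:problem} modulo $r$ is fixed-parameter tractable. Otherwise it is $\Modp\W$-hard for some prime divisor $p$ of $r$.
\end{corollary}
\begin{proof}
The algorithm is unchanged. By Theorem~\ref{thm:main} and the Chinese remainder theorem, it remains to show that $\tau_{p^a}(\Phi)\le p^a\tau_p(\Phi)$. Fix $H\in\G$. From the multilinear polynomial of $S\mapsto\Phi(H[S])$, delete all monomials whose coefficient is divisible by $p$, and call the result $g$. The values of $g$ are congruent modulo $p$ to those of $\Phi$, which lie in $\{0,1\}$. Hence $g^{p^a}$ agrees with $\Phi$ modulo $p^a$. After multilinear reduction, each of its monomials is a union of at most $p^a$ edge sets with vertex cover number at most $\tau_p(\Phi)$. The multilinear representation modulo $p^a$ is unique, and the bound follows.
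\end{proof}

\end{document}
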